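\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{label=(\roman*),itemsep=0em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Capacitary measures and the range of the first three Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

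\begin{document}
\maketitle

\begin{abstract}
We study the range of $(\lambda_2/\lambda_1,\lambda_3/\lambda_1)$ for the planar Dirichlet Laplacian near the corner given by two equal discs. We show that the upper boundary leaves this corner like the power $7/3$, and we compute the constant. The asymptotically optimal configuration is a capacitary measure, namely two overlapping discs separated by a semipermeable wall. We prove that no set which is nearly as good can satisfy the optimality conditions with multipliers of the natural size. It follows that the range is not closed. Neither is the set of triples $(\lambda_1,\lambda_2,\lambda_3)$ attained under an area constraint, in contrast to the theorem of Bucur, Buttazzo and Figueiredo for two eigenvalues.
\end{abstract}

\section{Introduction}

The eigenvalues $\lambda_1\le\lambda_2\le\dots$ of the fixed membrane problem
\[
u\in H^1_0(\Omega):\quad -\Delta u=\lambda u\quad\text{in }\Omega\subset\R^2
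\]
cannot be prescribed freely. Let $\alpha$ and $\beta$ be the first positive zeros of the Bessel functions $J_0$ and $J_1$. By the theorem of Ashbaugh and Benguria \cite{AB92}, the ratio $\lambda_2/\lambda_1$ fills exactly the interval $[1,K]$, where $K:=\beta^2/\alpha^2\approx2.539$. Including the next eigenvalue leads to the range
\[
\mathcal R:=\Big\{\Big(\frac{\lambda_2}{\lambda_1}(\Omega),\frac{\lambda_3}{\lambda_1}(\Omega)\Big):\Omega\in\A\Big\}
\]
over a class $\A$ of planar sets, and to the extremal problem
\begin{equation}\label{eq:Y}
\YY(\eps):=\sup\Big\{\frac{\lambda_3}{\lambda_1}(\Omega):\Omega\in\A,\ \frac{\lambda_2}{\lambda_1}(\Omega)\le1+\eps\Big\}.
\end{equation}
The problem of finding $\mathcal R$ was studied in \cite{AB94,AB96} and, numerically, in \cite{LY}, where the constraint in \eqref{eq:Y} is written as an equality. One would like to know the value $\YY(\eps)$, and whether an extremal set exists.

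The end of $\mathcal R$ that belongs to one disc is now well understood. The Payne--P\'olya--Weinberger conjecture $\lambda_2+\lambda_3\le2K\lambda_1$ was proved in \cite{CY,HSZZ}, and \cite{HSZZ} expands the boundary of $\mathcal R$ near $(K,K)$. At the other end, $(1,K)$, which belongs to two equal discs, the best bounds that we know of are
\begin{equation}\label{eq:known}
K\le\YY(\eps)\le K+K\eps .
\end{equation}
The lower bound comes from two disjoint discs, and the upper bound is the inequality $\lambda_3\le K\lambda_2$ of \cite{AB91}; see \cite[Section 2]{LY}.

Regarding existence, the theorem of Buttazzo and Dal Maso \cite{BDM93} requires a functional that is monotone in each eigenvalue, so it does not apply to \eqref{eq:Y}. One might hope that monotonicity is not needed. Indeed, for the attainable sets
\[
\mathcal E_k:=\{(\lambda_1(\Omega),\dots,\lambda_k(\Omega)):\Omega\in\A,\ |\Omega|\le1\}
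\]
of quasi-open sets, Bucur, Buttazzo and Figueiredo \cite{BBF} proved that $\mathcal E_2$ is closed. They left the question open for other groups of eigenvalues, see also \cite{BB,But}.

In this paper we determine the behaviour of $\YY$ at $\eps=0$, and we show that closedness fails as soon as $\lambda_3$ is included. Both facts are explained by the following configuration.

\begin{eg}\label{eg:wall}
Let $O$ be the union of two unit discs whose boundaries cross at $(\pm s,0)$, with $s$ small. Let $U$ be the maximum of the normalised ground states of the two discs. Then $U$ is the ground state of $-\Delta+\mu$ on $O$, with eigenvalue $\alpha^2$, for the measure
\[
\mu:=\frac{2\,\partial_yU(x,0+)}{U(x,0)}\dd x\quad\text{on the chord }(-s,s)\times\{0\}.
\]
We shall see in Proposition~\ref{prop:wall} that, after a slight stretching, $\lambda_3/\lambda_1-K$ is at least of order $s^7$ while $\lambda_2/\lambda_1-1$ is at most of order $s^3$. The wall $\mu$ can be approximated by rows of tiny holes, but it is not itself a set.
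\end{eg}

No regularity or connectedness is imposed on the competing sets.

\begin{ass}[Standing assumption on the admissible sets]\label{ass:A}
The class $\A$ consists either of all nonempty bounded open subsets of $\R^2$, or of all quasi-open subsets of $\R^2$ of finite positive measure.
\end{ass}

Our first result shows that neither bound in \eqref{eq:known} has the right order.

\begin{theorem}\label{thm:asymp}
Let Assumption~\ref{ass:A} hold. As $\eps\downarrow0$,
\[
\YY(\eps)=K+(c_*+o(1))\,\eps^{7/3},\qquad
c_*:=\frac{4K(\beta^2-\alpha^2-1)}{105\pi}\Big(\frac{3\pi}2\Big)^{7/3}\approx9.05 .
\]
\end{theorem}

The second result says that \eqref{eq:Y} has no solution for most small $\eps$.

\begin{theorem}\label{thm:ratio}
Let Assumption~\ref{ass:A} hold. The set of those $\eps\in(0,r)$ for which the supremum in \eqref{eq:Y} is attained has outer Lebesgue measure $o(r)$ as $r\downarrow0$. In particular, $\mathcal R$ is not closed.
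\end{theorem}

The loss of existence persists when the area is controlled.

\begin{theorem}\label{thm:area}
Let Assumption~\ref{ass:A} hold. For all sufficiently large $N$ and all $p\in[0,N^{-4}]$, the functional
\begin{equation}\label{eq:FN}
\Omega\mapsto\frac{\lambda_3}{\lambda_1}-N\Big(\frac{\lambda_2}{\lambda_1}-1\Big)^3-p\,\lambda_1|\Omega|
\end{equation}
has no maximiser in $\A$. The set $\mathcal E_k$ is not closed for any $k\ge3$.
\end{theorem}

Theorem~\ref{thm:asymp} is proved in Section~\ref{sec:asymp}. Theorems~\ref{thm:ratio} and~\ref{thm:area} follow from the more general Theorem~\ref{thm:main}, which concerns stationary sets, and are deduced in Section~\ref{sec:opt}. The reasoning is as follows. A nearly optimal set has to imitate the wall of Example~\ref{eg:wall}, so it has many tiny holes along a line. The optimality conditions provide a nonnegative function which vanishes, in the limit, at every hole. We show that this function grows quadratically along the line away from each hole, which is impossible if the holes are dense.

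\begin{remark}[Scope]
Our proofs use the dimension two in an essential way. We do not exclude that \eqref{eq:Y} has a solution for some exceptional small $\eps$, and we do not decide whether $\lambda_3/\lambda_1$ has an unconstrained maximiser.
\end{remark}

\section{Setup and properties of eigenfunctions}\label{sec:setup}

We write $z=(x,y)$ for points, $B_r(z)$ for discs and $B_r:=B_r(0)$. The norm of $L^2(\R^2)$ is $\|\cdot\|$. The letters $C,c$ denote positive constants that may change from line to line. We abbreviate
\[
\eps=\eps(\Omega):=\frac{\lambda_2}{\lambda_1}-1,\qquad
\delta=\delta(\Omega):=\frac{\lambda_3}{\lambda_1}-K,
\]
and
\[
\Lambda:=\beta^2-\alpha^2,\quad\omega:=\Lambda-1>0,\quad\sigma:=\frac\alpha{\sqrt\pi},\quad
k_2:=\frac2{3\pi},\quad k_3:=\frac{4\omega K}{105\pi},
\]
so that $c_*=k_3k_2^{-7/3}$.

\subsection{Setup}

We refer to \cite{BB} for quasi-open sets. Functions in $H^1_0(\Omega)$ are extended by zero and taken quasi-continuous. An equation or inequality ``in $\Omega$'' is tested with $H^1_0(\Omega)$. The eigenfunctions $u_1\ge0,u_2,\dots$ are orthonormal.

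We use three standard facts. First, $|u_j|\le C\lambda_j^{1/2}$. Second, if $v\in H^1_0(O)$ and $-\Delta v\le1$ in $O$, then $v\le|O|/(4\pi)$. Third, $u_j^+$ and $u_j^-$ are $\lambda_j$-subsolutions. Here a \emph{$\lambda$-subsolution} is a nonnegative $v\in H^1(\R^2)$ with $\Delta v+\lambda v\ge0$ in $\R^2$.

We also need the density theorem of Dal Maso and Mosco \cite{DMM}, see also \cite[Section 2.4]{But}. Let $O$ be bounded and open, and let $\mu$ be a \emph{capacitary measure} on $O$, i.e., a nonnegative Borel measure that vanishes on sets of capacity zero. Then there are open sets $O_k\subset O$ such that the Dirichlet integrals on $H^1_0(O_k)$ $\Gamma$-converge in $L^2(O)$ to $\int|\nabla v|^2+\int v^2\dd\mu$ on $H^1_0(O)$. In particular, the eigenvalues of $O_k$ converge to those of $-\Delta+\mu$.

\begin{lem}\label{lem:approx}
Let $\Omega\in\A$ and $0\le V\in C_c^\infty(\R^2)$. There are subsets $\Omega_k\subset\Omega$ in $\A$ whose eigenvalues converge to those of $-\Delta+V$ on $\Omega$.
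\end{lem}
\begin{proof}
After intersecting with large discs, we may assume that $\Omega$ lies in a disc $O$. Take $O_k$ for $\mu=V\dd z$ and put $\Omega_k:=\Omega\cap O_k$. The $\Gamma$-liminf inequality is inherited. If $v\in H^1_0(\Omega)$ and $v+e_k\in H_0^1(O_k)$ is a recovery sequence, put $e_k':=\max(-v^+,\min(e_k,v^-))$. Then $v+e_k'\in H^1_0(\Omega_k)$, and $\|\nabla e_k'\|\le\|\nabla e_k\|+o(1)$ by dominated convergence. Since $e_k$ and $e_k'$ tend weakly to zero in $H^1$, $v+e_k'$ is again a recovery sequence.
\end{proof}

\subsection{An inequality on a cut disc}

Let $u_0=u_0(r)$ be the normalised ground state of the unit disc, so that $u_0'(1)=-\sigma$. As in \cite{AB92}, let $g(r)$ be the multiple of $J_1(\beta r)/J_0(\alpha r)$ on $[0,1]$ with $g(1)=1$, extend it by $1$, and set
\[
G(z):=g(|z|)\frac z{|z|},\qquad W:=|DG|^2-\Lambda|G|^2=g'^2+\frac{g^2}{r^2}-\Lambda g^2 .
\]
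The components of $u_0G$ are eigenfunctions of the disc with eigenvalue $\beta^2$, and $\int g^2u_0^2=1/K$. On $(0,1)$ we have $(ru_0^2g')'=ru_0^2(r^{-2}-\Lambda)g$. The right-hand side changes sign once, so $g'>0$ on $(0,1)$. It is $O((1-r)^2)$, so $g'(1)=0$. Hence $G\in C^{1,1}(\R^2)$, $W(1)=-\omega$, and $W\le-\omega$ for $r\ge1$. Moreover, on the unit disc,
\begin{equation}\label{eq:flux}
\vartheta:=ru_0^2gg'\ \text{ satisfies }\ \vartheta'=ru_0^2W,\qquad
(\Delta+\alpha^2)\big((1-g^2)u_0\big)=-2Wu_0 .
\end{equation}
In particular, $\int Wu_0^2=0$.

For $0\le s<1$ we use the notation
\begin{equation}\label{eq:geom}
\begin{gathered}
\rho:=\sqrt{1-s^2},\qquad p_\pm:=(0,\pm\rho),\qquad b(z):=\tfrac12(s^2-|z|^2)^+,\qquad b_0(x):=b(x,0),\\
d_\pm(z):=\tfrac12(1-|z-p_\pm|^2)=\tfrac12(s^2-|z|^2)\pm\rho y,\\
u_\pm:=u_0(\cdot-p_\pm),\qquad W_\pm:=W(\cdot-p_\pm).
\end{gathered}
\end{equation}
Note that $\int b_0\dd x=\frac23s^3$ and $\int b_0^3\dd x=\frac4{35}s^7$.

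For $\gamma\in[0,2]$, the set $A:=\{d_+>\gamma b\}$ is the disc $B_1(p_+)$ with a thin cap removed. The cap lies in $B_s$. On it, $(x,d_+)$ are coordinates with Jacobian $1+O(s)$, we have $0<d_+\le\gamma b_0$, and $W_+u_+^2=-\omega\sigma^2d_+^2(1+O(s))$. Therefore
\begin{equation}\label{eq:cap}
\int_AW_+u_+^2\le(1+Cs)\,\omega\sigma^2\,\frac{\gamma^3}3\int b_0^3\dd x=(1+Cs)\,\frac{\alpha^2}K\,k_3\gamma^3s^7 .
\end{equation}
For $\gamma=1$ we have $A=B_1(p_+)\cap\{y>0\}$, and the two sides of \eqref{eq:cap} are asymptotically equal.

The next lemma extends \eqref{eq:cap} to arbitrary subsolutions. The case $s=0$ is a stability estimate for the Ashbaugh--Benguria inequality; an estimate of this kind is derived from a weighted energy identity in \cite[Section 4]{HSZZ}.

\begin{lem}\label{lem:cut}
There are absolute constants $s_0,c,C>0$ with the following property. Let $0\le s\le s_0$, $\gamma\in[0,2]$, let $v$ be an $\alpha^2$-subsolution, and let $\tau$ be a median of $v/u_+$ on $B_{1/2}(p_+)$. Then
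\[
\int_AW_+v^2+c\int_A(v-\tau u_+)^2\le(1+Cs)\,\frac{\alpha^2}K\,k_3\tau^2\gamma^3s^7 .
\]
\end{lem}
\begin{proof}
In this proof radial functions are centred at $p_+$. On the unit disc put $w:=v-\tau u_0$ and $f:=w/u_0$. We test the inequality for $v$ with a sum of two functions.

\emph{Interior part.} Fix $\bar r\in(\frac12,1)$ with $W\le-\omega/2$ on $[\bar r,1]$. For small $\eta>0$ define
\[
q(r):=2(1-\eta)\int_r^1\frac{(\vartheta(t)-\eta)^+}{t\,u_0(t)^2}\dd t,\qquad W_1:=(1-\eta)W\mathbf 1_{\{\vartheta>\eta\}} .
\]
Then $0\le q\le1-g^2$, $q$ vanishes near $r=1$, and $\dv(u_0^2\nabla q)=-2u_0^2W_1$. Consequently,
\begin{equation}\label{eq:int}
\int\nabla w\cdot\nabla(qw)-\alpha^2qw^2=\int u_0^2\nabla f\cdot\nabla(qf)=\int qu_0^2|\nabla f|^2+\int W_1w^2 .
\end{equation}
On $[\bar r,1]$ we have $W-W_1\le-\eta\omega/2$. On $\{r<\bar r\}$, as $\eta\to0$, $W-W_1$ tends to zero in $L^2$ and $q$ stays bounded below. There we also have $\|f\|_{L^4}\le C\|\nabla f\|_{L^2}$, since $f$ has median zero on $\{r<\frac12\}$. We can thus fix $\eta$, and then $s_0$ such that $B_{s_0}$ does not meet the support of $q$, to get
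\begin{equation}\label{eq:coerc}
\int_A(W-W_1)w^2-\int qu_0^2|\nabla f|^2\le-2c\int_Aw^2 .
\end{equation}

\emph{Boundary part.} The function $k:=(1-g^2)u_0/d_+^3$ is smooth and nonnegative on the closed disc. Put
\[
\psi:=k\,\big((d_+-\gamma b)^+\big)^2(d_++2\gamma b).
\]
This function is nonnegative, belongs to $C^{1,1}(\R^2)$ and vanishes outside $A$. On $A$ it equals $(1-g^2)u_0-k(3\gamma^2b^2d_+-2\gamma^3b^3)$. By \eqref{eq:flux},
\[
(\Delta+\alpha^2)\psi=-2Wu_0\mathbf 1_A+e,\qquad|e|\le C\gamma^2s^3\mathbf 1_{A\cap B_s}.
\]

The function $\varphi:=qw+\tau\psi=qv+\tau(\psi-qu_0)$ is nonnegative and vanishes outside the disc. Hence $\int\nabla w\cdot\nabla\varphi-\alpha^2w\varphi=\int\nabla v\cdot\nabla\varphi-\alpha^2v\varphi\le0$. By \eqref{eq:int}, this reads
\[
2\tau\int_AWu_0w\le\tau\int ew-\int qu_0^2|\nabla f|^2-\int W_1w^2 .
\]
Expanding $v=\tau u_0+w$ and using \eqref{eq:coerc}, we find
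\[
\int_AWv^2\le\tau^2\int_AWu_0^2+C\tau\gamma^2s^4\|w\|_{L^2(A)}-2c\int_Aw^2 .
\]
Young's inequality and \eqref{eq:cap} finish the proof.
\end{proof}

Taking $s=0$ and using $W\le-\omega$ outside the disc, we get, for every $\alpha^2$-subsolution $v$ and every centre $p$,
\begin{equation}\label{eq:stab}
\int W(\cdot-p)v^2\le-c\min_{\tau\ge0}\|v-\tau u_0(\cdot-p)\|^2 .
\end{equation}
Suppose that $\lambda_1(\Omega)=\alpha^2$. For bounded Lipschitz $\chi$ we have
\begin{equation}\label{eq:gs}
\int|\nabla(u_1\chi)|^2-\lambda_1u_1^2\chi^2=\int u_1^2|\nabla\chi|^2 .
\end{equation}
By Brouwer's theorem there is a centre $p$ with $\int G(\cdot-p)u_1^2=0$, see \cite{Wein}. The trial functions $G(\cdot-p)u_1$ then give
\begin{equation}\label{eq:AB}
(\lambda_2-\beta^2)\int|G(\cdot-p)|^2u_1^2\le\int W(\cdot-p)u_1^2 .
\end{equation}
With \eqref{eq:stab}, this recovers $\lambda_2\le K\lambda_1$ for all quasi-open sets.

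\begin{lem}\label{lem:component}
Let $\Omega\in\A$ with $\delta(\Omega)>0$. Then $\Omega':=\{u_1>0\}\in\A$ has the same first two eigenvalues as $\Omega$, and $\delta(\Omega)\le\delta(\Omega')\le K\eps(\Omega)$.
\end{lem}
\begin{proof}
The heat semigroup of $\Omega$ preserves positivity and has the eigenfunction $u_1$, so it leaves $L^2(\Omega')$ invariant. As it is self-adjoint, the spectrum of $\Omega'$ is part of that of $\Omega$, with multiplicities. Since $\lambda_2(\Omega')\le K\lambda_1<\lambda_3(\Omega)$, everything except the last inequality follows.

A second eigenfunction $u_2$ of $\Omega'$ changes sign. By the min-max principle, the sets $\Omega_\pm:=\{\pm u_2>0\}$ satisfy
\begin{equation}\label{eq:nodal}
\lambda_1(\Omega_\pm)=\lambda_2(\Omega'),\qquad\lambda_2(\Omega_\pm)\ge\lambda_3(\Omega').
\end{equation}
Hence $\lambda_3(\Omega')\le K\lambda_2(\Omega')$, which is the argument of \cite{AB91}.
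\end{proof}

\subsection{Quotients of eigenfunctions}\label{sec:quot}

In this subsection, $u$ is a first eigenfunction of $\Omega$ which is positive q.e.\ in $\Omega$. It need not be normalised. A \emph{quotient} is a function $Y=w/u$ on $\Omega$, where $w$ is a linear combination of eigenfunctions with eigenvalues at most $\lambda_3$. Suprema, infima and oscillations of $Y$ over a set are essential ones, taken over its intersection with $\Omega$. We put $u\nabla Y:=\nabla w-Y\nabla u$, extended by zero, and define a linear map on quotients by
\[
\LL(u_j/u):=-(\lambda_j-\lambda_1)\,u_j/u .
\]
Thus $-\Delta w=\lambda_1w-u\LL Y$ in $\Omega$.

Let $\chi=\eta F(Y)$, where $\eta$ is bounded and Lipschitz, and $F$ is continuous and piecewise $C^1$ with $(1+t^2)F'(t)$ bounded. Then $u\chi$ and $w\chi$ lie in $H^1_0(\Omega)$, the identity \eqref{eq:gs} remains valid, and
\begin{equation}\label{eq:weak}
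\int u^2\nabla Y\cdot\nabla\chi=-\int u^2\chi\,\LL Y .
\end{equation}
Truncations of $Y$ show that $u\nabla Y\in L^2$ and $\int u^2|\nabla(u_j/u)|^2=\lambda_j-\lambda_1$.

The complement of $\Omega$ is recorded by the distributions
\[
\nu:=\Delta u+\lambda_1u\ge0,\qquad\nu_Y:=\Delta w+\lambda_1w-u\LL Y\qquad\text{on }\R^2 .
\]
We call $z$ a \emph{zero} of $u$ if the mean of $u$ over $\partial B_r(z)$ tends to $0$ as $r\to0$. The measure $\nu\in H^{-1}(\R^2)$ does not charge sets of capacity zero and $\int u\dd\nu=0$. Hence $\nu$-almost every point is a zero.

\begin{lem}\label{lem:measure}
If $m$ is continuous on an open set $D$ and $|Y|\le m$ on $D\cap\Omega$, with $m\ge0$, then $\nu_Y$ is a measure on $D$ and $|\nu_Y|\le m\nu$.
\end{lem}
\begin{proof}
Suppose first that $Y>0$ on $D\cap\Omega$. Testing the equation of $w$ with $\eta\min(kw,1)$, where $0\le\eta\in C^\infty_c(D)$, and letting $k\to\infty$ gives $\nu_Y\ge0$ on $D$. Apply this on small discs to $M\pm Y$, with constants $M>\sup m$.
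\end{proof}

The next lemma is the lifetime inequality of Cranston and McConnell \cite{CM}. We need it on quasi-open sets, so we include a proof, which uses level sets as in \cite{Chung}.

\begin{lem}\label{lem:CM}
Let $O\subset\Omega$ be quasi-open, and let $\GG$ be the inverse of the Dirichlet Laplacian $-\Delta$ on $O$. Then $\GG u\le C|O|u$.
\end{lem}
\begin{proof}
For $k>0$ put $E_k:=O\cap\{2k\le u<4k\}$, $O_k:=O\cap\{k<u<8k\}$, $f:=\GG\mathbf 1_{E_k}$ and $M:=\sup_{E_k}f/u$. The function $\min(u,4k)$ is superharmonic in $O$, and $(f-M\min(u,4k))^+$ vanishes on $E_k$. Testing with it gives $f\le M\min(u,4k)$.

The function $l:=(3u+4k)/7$ is superharmonic in $O$ as well, and $l\ge\min(u,4k)$ on $O\setminus O_k$. Thus $(f-Ml)^+\in H^1_0(O_k)$, which yields $f\le Ml+|O_k|/(4\pi)$. On $E_k$ we have $l\le\frac57u$, so $M\le C|O_k|/k$. Therefore $\GG(u\mathbf 1_{E_k})\le4kMu\le C|O_k|u$. Sum over $k\in2^{\mathbb Z}$.
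\end{proof}

Where $u$ is close to a constant in the mean, the classical planar argument with well-chosen circles gives pointwise estimates.

\begin{lem}\label{lem:osc}
There are absolute constants $\eta_*,C>0$ such that the following holds if $a>0$, $\lambda_3r^2\le\eta_*$ and $\fint_{B_{4r}}|u-a|\le\eta_*a$.
\begin{enumerate}
\item On $B_{2r}$ we have $u\le2a$, and $|u_j/u|\le C\|u_j\|_{L^\infty}/a$ whenever $\lambda_j\le\lambda_3$.
\item Every quotient satisfies
$\displaystyle\osc_{B_r}Y\le\frac C{ar}\int_{B_{2r}}u|\nabla Y|+Cr^2\sup_{B_{2r}}|\LL Y|$.
\item If $Y\ge0$ on $B_{2r}$, then
$\displaystyle\sup_{B_r}Y\le C\inf_{B_r}Y+Cr^2\sup_{B_{2r}}|\LL Y|$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $r=a=1$. Testing with a cut-off function gives $\nu(B_{7/2})\le C\eta_*$. The representation of $u$ by logarithmic potentials then gives $u\le1+C\eta_*$ on $B_3$ and $\int_{B_3}|\nabla u|\le C\eta_*$. For small $\eta_*$, it follows that $u\ge\frac12$ on $\partial B_t$ for all $t\in(1,3)$ outside a set of measure $\frac14$. Call such a radius good if, in addition, the eigenfunctions restrict to $H^1(\partial B_t)$.

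Let $t$ be good and $Y\le M$ on $\partial B_t$. Suppose that $-\LL Y\le L+(\lambda_3-\lambda_1)(Y-M)$ on $B_t\cap\{Y>M\}$, with a constant $L\ge0$. We claim that
\begin{equation}\label{eq:max}
Y\le M+CL\quad\text{on }B_t .
\end{equation}
Indeed, $f:=(w-Mu)^+\mathbf 1_{B_t}$ belongs to $H^1_0(O)$ for $O:=\Omega\cap B_t$, and Kato's inequality gives $f\le\GG(\lambda_3f+Lu)$. Iterating and using Lemma~\ref{lem:CM}, we get $f\le L\sum_{k\ge0}\lambda_3^k\GG^{k+1}u\le CLu$.

For (i), apply \eqref{eq:max} to $\pm u_j/u$ with a good $t\in(2,3)$, $M=2\|u_j\|_{L^\infty}$ and $L=\lambda_3M$. For (ii), choose a good $t\in(1,2)$ with $\int_{\partial B_t}|\nabla Y|\le C\int_{B_2}u|\nabla Y|$ and apply \eqref{eq:max} to $\pm Y$.

For (iii), let $L>\sup_{B_2}|\LL Y|$. Inserting $\chi=\eta^2/(Y+L)$ with a cut-off $\eta$ in \eqref{eq:weak} gives $\int_{B_{3/2}}u^2|\nabla\log(Y+L)|^2\le C$. Thus the maximum and the minimum of $Y+L$ are comparable on some good circle with $t<\frac32$. Apply \eqref{eq:max} to $\pm Y$ once more.
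\end{proof}

\section{Asymptotics of the upper boundary}\label{sec:asymp}

\subsection{A lower bound from a capacitary measure}

Overlapping balls, without a wall, were used in \cite{BNP} to study the boundary of $\mathcal E_2$. For the ratio $\lambda_3/\lambda_1$ we use the wall of Example~\ref{eg:wall}.

\begin{prop}\label{prop:wall}
For small $s>0$ there are bounded open sets $\Omega_s$ with $\lambda_1|\Omega_s|\le C$,
\[
\eps(\Omega_s)\le(k_2+o(1))s^3\qquad\text{and}\qquad\delta(\Omega_s)\ge(k_3-o(1))s^7 .
\]
\end{prop}
\begin{proof}
Take $O$, $U$ and $\mu$ from Example~\ref{eg:wall}, so that $U(x,y)=u_+(x,|y|)$. On $H^1_0(O)\cap L^2_\mu$ consider the forms
\[
\mathfrak a_t(v):=\int(1+t)v_x^2+(1-t)v_y^2+\int v^2\dd\mu,\qquad t=O(s^7).
\]
By a linear change of variables and the density theorem, it suffices to prove the bounds for the eigenvalues of one such form.

\emph{Approximate eigenfunctions.} Let $G^1,G^2$ be the components of $G(\cdot-p_+)$ and put $U_i(x,y):=(u_+G^i)(x,|y|)$. Integration by parts gives $\mathfrak a_0(U,v)=\alpha^2\int Uv$ and
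\[
\mathfrak r_i(v):=\mathfrak a_0(U_i,v)-\beta^2\int U_iv=-2\int_{-s}^sU\,\partial_yG^i\,v\dd x .
\]
On the chord we have $U\le Cs^2$, $\partial_yU\ge c$, $|\partial_yG^i|\le Cs$ and $|G^1|\le Cs$. Hence
\[
|\mathfrak r_i(v)|\le Cs\Big(\int_{-s}^sU^3\dd x\Big)^{1/2}\Big(\int v^2\dd\mu\Big)^{1/2}\le Cs^{9/2}\mathfrak a_0(v)^{1/2}
\]
and $\mathfrak r_1(U_1)=O(s^7)$. The divergence theorem gives $\mathfrak r_1(U_1)+\mathfrak r_2(U_2)=2\int_{\{y>0\}}W_+u_+^2$. Since $\|U_i\|^2\to1/K$, the equality case of \eqref{eq:cap} shows that the Rayleigh quotient of $U_i$ for $\mathfrak a_0$ is $\beta^2+e_i$, where
\[
e_i=O(s^7),\qquad\tfrac12(e_1+e_2)=(\alpha^2k_3+o(1))s^7 .
\]
On the unit disc, $\int(v_x^2-v_y^2)/\|v\|^2$ equals $0$, $\beta^2/2$ and $-\beta^2/2$ for $u_0$ and the two components of $u_0G$. We choose $t:=(e_2-e_1)/\beta^2$. For $\mathfrak a_t$, the Rayleigh quotient of $U$ is then $\alpha^2+o(s^7)$, and those of $U_1$ and $U_2$ are both $\beta^2+(\alpha^2k_3+o(1))s^7$. All three residuals are $O(s^{9/2})$ in the dual norm.

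\emph{Functions even in $y$.} We split these further by their parity in $x$. As $s\to0$, weak $H^1$ limits vanish outside two tangent discs. So, in each class, the lower limit of the $j$-th eigenvalue is at least the $j$-th eigenvalue of the unit disc with that parity in $x$. These are $\alpha^2,\beta^2,\beta_1^2,\dots$ in the even class and $\beta^2,\beta_1^2,\dots$ in the odd class, with $\beta_1>\beta$. Thus each of the three Rayleigh quotients is close to exactly one eigenvalue of its class and stays away from all others. Expanding in eigenfunctions, we see that it differs from this eigenvalue by at most a constant times the square of the residual, i.e., by $O(s^9)$.

\emph{Functions odd in $y$.} By even reflection, the $j$-th odd eigenvalue is at least the $j$-th even one. Hence $\lambda_1=\alpha^2+o(s^7)$ and $\lambda_3\ge\beta^2+(\alpha^2k_3+o(1))s^7$. To bound $\lambda_2$, we extend $v:=U-k$ oddly from $\{y>0\}$, where $k:=U(x,0)(1-y/s)^+$. As $|\nabla k|\le Cs$,
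\[
\int_{\{y>0\}}|\nabla v|^2-\alpha^2v^2=\int_{-s}^sU\partial_yU\dd x+\int_{\{y>0\}}|\nabla k|^2-\alpha^2k^2=\tfrac23\sigma^2s^3+O(s^4).
\]
Since $v=0$ on the chord and $\int_{\{y>0\}}v^2\to1$, we get $\lambda_2\le\alpha^2(1+(k_2+o(1))s^3)$.
\end{proof}

\subsection{An upper estimate for \texorpdfstring{$\lambda_3$}{the third eigenvalue}}

For the converse we work with sequences. The index is suppressed, $o(1)$ refers to the sequence, and we pass to subsequences without comment.

\begin{ass}\label{ass:seq}
We are given a sequence of quasi-open sets $\Omega$ of finite measure with $\lambda_1=\alpha^2$, $u_1>0$ q.e.\ in $\Omega$, $0<\eps\to0$ and $\delta\ge\eps^3$.
\end{ass}

By Lemma~\ref{lem:component}, $\lambda_3\to\beta^2$. We put
\[
\Phi:=\frac{u_2}{u_1},\qquad\phi_\pm:=\frac{u_2^\pm}{\|u_2^\pm\|},\qquad t_\pm:=\int u_1\phi_\pm,
\]
and choose the sign of $u_2$ so that $t_+\ge t_->0$. Note that $t_-$ may tend to zero. Orthogonality gives $t_+^2+t_-^2\le1$ and
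\begin{equation}\label{eq:u2}
u_2=(t_+^2+t_-^2)^{-1/2}(t_-\phi_+-t_+\phi_-).
\end{equation}

\begin{lem}\label{lem:two}
Let Assumption~\ref{ass:seq} hold. There are points $z_\pm$ such that
\[
\phi_\pm-u_0(\cdot-z_\pm),\qquad u_1-t_+\phi_+-t_-\phi_-,\qquad(u_1\phi_\pm/t_\pm)^{1/2}-\phi_\pm
\]
all tend to zero in $L^2(\R^2)$. In particular, $t_+^2+t_-^2\to1$ and $|z_+-z_-|\ge2-o(1)$.
\end{lem}
\begin{proof}
By \eqref{eq:nodal}, $\lambda_2(\Omega_\pm)/\lambda_1(\Omega_\pm)\ge K/(1+\eps)$. The first limit follows from \eqref{eq:stab} and \eqref{eq:AB}, applied to $\sqrt{1+\eps}\,\Omega_\pm$. Next, $\|\nabla\phi_\pm\|^2=\lambda_2$, so the distance of $\phi_\pm$ from the span of $u_1,u_2$ tends to zero. As $\phi_+,\phi_-$ are orthonormal, the second limit follows.

For the third limit we first bound $t_-$ from below. Centre $G$ as in \eqref{eq:AB}. By \eqref{eq:gs} and \eqref{eq:stab},
\[
(\lambda_3-\lambda_1)\Big(\int|G|^2u_1^2-\Big|\int Gu_1u_2\Big|^2\Big)\le\int|DG|^2u_1^2\le\Lambda\int|G|^2u_1^2 .
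\]
Here $\int u_1|u_2|\le2t_-$ by \eqref{eq:u2}, and $\int|G|^2u_1^2\ge c$ because $u_1$ is bounded. Thus $t_-^2\ge c\delta\ge c\eps^3$.

Now drop the index $\pm$ and put $f:=\phi/u_1$. Use $\chi=\log^+(\min(f,k)/(\eps t))$ in \eqref{eq:weak} and let $k\to\infty$. Jensen's inequality for the probability density $u_1^2f/t$ gives
\[
\int_{\{f>\eps t\}}u_1^2\frac{|\nabla f|^2}f=\alpha^2\eps\int u_1^2f\log^+\frac f{\eps t}\le\alpha^2\eps t\log\Big(1+\frac1{\eps t^2}\Big)=o(t).
\]
By \eqref{eq:gs} and truncation, $v:=u_1(\sqrt{f/t}-\sqrt\eps)^+$ lies in $H^1_0(\Omega_\pm)$ and satisfies $\|\nabla v\|^2\le\alpha^2\|v\|^2+o(1)$. Its distance from the unit vector $(u_1\phi/t)^{1/2}$ is at most $\sqrt\eps$. The spectral gap in \eqref{eq:nodal} forces $v-\phi\to0$.
\end{proof}

We need trial functions which are exactly orthogonal to $u_1$ and $u_2$. We glue two copies of $G$ by reflection and choose their centres by a topological argument. This device comes from the Neumann problem, see \cite{GNP} and especially \cite{BH}. Here we also move the gluing line according to the numbers
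\[
\gamma_\pm:=\frac{2t_\mp}{t_++t_-}.
\]

\begin{prop}\label{prop:l3}
Let Assumption~\ref{ass:seq} hold. After a rigid motion there is $s>0$ with $s\to0$ such that $p_\pm-z_\pm\to0$, in the notation \eqref{eq:geom}. Moreover, there are $\tau_\pm=(1+o(1))t_\pm$ such that, with $A_\pm:=\{d_\pm>\gamma_\pm b\}$,
\begin{equation}\label{eq:l3}
\delta+c\sum_\pm\int_{A_\pm}(u_1-\tau_\pm u_\pm)^2\le(1+o(1))\,\frac{8t_+^2t_-^2}{(t_++t_-)^2}\,k_3s^7 .
\end{equation}
\end{prop}
\begin{proof}
\emph{The trial field.} Fix a small $\eta>0$ and let $p_\pm$ be any points with $|p_\pm-z_\pm|\le\eta$. Use coordinates in which $p_\pm=(0,\pm\rho)$, and put $s^2:=(1-\rho^2)^+\le C\eta$. Let $R$ be the reflection $(x,y)\mapsto(x,-y)$ and set
\begin{gather*}
G_+:=G(\cdot-p_+),\qquad G_-:=RG(\cdot-p_-)=G_+\circ R,\qquad E:=G_+-G_-,\\
y_0:=-(1-\gamma_+)b/\rho\le0,\qquad\hat y:=\max\{y,\min\{0,2y_0-y\}\},\qquad\hat G:=G_-+E(x,\hat y).
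\end{gather*}
The field $\hat G$ is Lipschitz and depends continuously on $p_\pm$ in the supremum norm. Put $H_\pm:=\{\pm(y-y_0)>0\}$ and $\mathcal N:=\{2y_0<y<y_0\}$. Since $E(x,0)=0$, we have $\hat G=G_\pm$ on $H_\pm\setminus\mathcal N$.

If $s>0$, then $d_\pm-\gamma_\pm b=\pm\rho(y-y_0)$ on $B_s$. Hence $A_\pm=H_\pm\cap B_1(p_\pm)$ and $\mathcal N\subset A_-\cap B_s\cap\{|y|\le Cs^2\}$. Since $g'(1)=0$, we have $|DE(0)|\le Cs^2$. Therefore $|DE|\le Cs$ and $|E|\le Cs^2$ on $B_s$.

\emph{Choice of the centres.} Put
\[
\pi_\pm:=u_1^2\pm t_\mp^2\Big(\frac{u_1\phi_+}{t_+}-\frac{u_1\phi_-}{t_-}\Big).
\]
By \eqref{eq:u2}, $\pi_+$ and $\pi_-$ span the same space as $u_1^2$ and $u_1u_2$. By Lemma~\ref{lem:two}, $\pi_\pm-u_0(\cdot-z_\pm)^2\to0$ in $L^1$. We have $\hat G=G_\pm$ on $B_1(p_\pm)\setminus B_s$, $|\hat G-G_\pm|\le Cs^2$ on $B_s$, and $u_0(\cdot-z_\pm)\le C\eta$ outside $B_1(p_\pm)$. With $m:=\frac12\int u_0^2\dv G>0$, Taylor's formula gives
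\begin{align*}
p_++m^{-1}\int\hat G\pi_+&=z_++O(\eta^2)+o(1),\\
p_-+m^{-1}R\int\hat G\pi_-&=z_-+O(\eta^2)+o(1),
\end{align*}
uniformly in $p_\pm$. The left-hand sides thus define a continuous map of $\bar B_\eta(z_+)\times\bar B_\eta(z_-)$ into itself. At a fixed point, $\hat Gu_1$ is orthogonal to $u_1$ and $u_2$. Letting $\eta\to0$ slowly, we get $p_\pm-z_\pm\to0$ and $s\to0$.

\emph{The estimate.} Let $\tau_\pm$ be a median of $u_1/u_\pm$ on $B_{1/2}(p_\pm)$. Lemma~\ref{lem:two} gives $\tau_\pm/t_\pm\to1$ and $\int|\hat G|^2u_1^2\to1/K$. By \eqref{eq:gs}, and since $W_\pm<0$ outside $B_1(p_\pm)$,
\[
\alpha^2\delta\int|\hat G|^2u_1^2\le\int\big(|D\hat G|^2-\Lambda|\hat G|^2\big)u_1^2\le\sum_\pm\int_{H_\pm\cap B_1(p_\pm)}W_\pm u_1^2+Cs\int_{\mathcal N}u_1^2 .
\]
If $s=0$, the right-hand side is nonpositive by Lemma~\ref{lem:cut}, which contradicts $\delta>0$. So $s>0$. We have $\int_{\mathcal N}u_1^2\le Ct_-^2s^7+2\int_{A_-}(u_1-\tau_-u_-)^2$. Apply Lemma~\ref{lem:cut} on both sides, and note that $\sum t_\pm^2\gamma_\pm^3=8t_+^2t_-^2/(t_++t_-)^2$ is comparable to $t_-^2$.
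\end{proof}

\subsection{A lower estimate for \texorpdfstring{$\lambda_2$}{the second eigenvalue}}

We now show that an overlap of size $s$ splits the first two eigenvalues, whatever the fine structure of $\Omega$ may be. The last two integrals in the next estimate are kept for use in Section~\ref{sec:stat}.

\begin{prop}\label{prop:l2}
Let Assumption~\ref{ass:seq} hold and suppose that $\eps\le s^3$. There is a quotient $\Psi=k\Phi+k'$ with $\sigma k=t_++t_-+o(1)$ whose truncation $\bar\Psi$ to the interval $[-1/(\sigma\tau_-),1/(\sigma\tau_+)]$ has the following property. For every fixed $\chi_1\in C^\infty_c(-1,1)$ with $0\le\chi_1\le1$,
\begin{multline}\label{eq:l2}
\pi(t_++t_-)^2\eps+o(s^3)\ge2\int\chi_1(x/s)\,b_0\dd x\\
+\int_{\{|y|<s^2\}}\chi_1(x/s)|\nabla(u_1\bar\Psi-y)|^2+\int u_1^2|\nabla(\Psi-\bar\Psi)|^2 .
\end{multline}
\end{prop}
\begin{proof}
Put $\ell:=s^{7/5}$ and $\Sigma_\pm:=B_{1-\ell/2}(p_\pm)$. By \eqref{eq:l3},
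\begin{equation}\label{eq:close}
\|u_1/\tau_\pm-u_\pm\|_{L^2(A_\pm)}\le Cs^{7/2}=o(\ell^2).
\end{equation}

\emph{Step 1: $\Phi$ is almost constant on $\Sigma_\pm$.} For $z\in\Sigma_\pm$, let $r$ be a small fixed multiple of $1-|z-p_\pm|$. Then $B_{4r}(z)\subset A_\pm$. By \eqref{eq:close}, Lemma~\ref{lem:osc} applies there with $a=\tau_\pm u_\pm(z)$, which is comparable to $t_\pm r$. Since $\int u_1^2|\nabla\Phi|^2=\alpha^2\eps$ and $\LL\Phi=-\alpha^2\eps\Phi$, it gives
\[
u_1\le Ct_\pm r\quad\text{on }B_r(z),\qquad\osc_{B_r(z)}\Phi\le\frac{C\sqrt\eps}{t_\pm r}.
\]
We join $z$ to $p_\pm$ by a chain of such discs with geometrically growing radii. Each of them is filled by $\Omega$ up to a small fraction of its area, so the oscillations can be added. We get $\osc_{\Sigma_\pm}(t_\pm\Phi)\le C\sqrt\eps/\ell\le Cs^{1/10}$. By Lemma~\ref{lem:two} and \eqref{eq:u2}, $t_\pm\Phi\mp t_\mp\to0$ in measure on $B_{1/2}(p_\pm)$. This convergence is therefore uniform on $\Sigma_\pm$.

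It follows that $\Psi_0:=(t_++t_-)\Phi+t_+-t_-$ satisfies $\pm\tau_\pm\Psi_0\to1$ uniformly on $\Sigma_\pm$. We take $\Psi:=(1+o(1))\Psi_0/\sigma$, with the factor chosen so that $\pm\sigma\tau_\pm\Psi\ge1$ on $\Sigma_\pm$. Then $w:=u_1\bar\Psi$ satisfies
\begin{equation}\label{eq:w}
w=\pm\frac{u_1}{\sigma\tau_\pm}\quad\text{on }\Sigma_\pm,\qquad|w|\le C(u_1+|u_2|)\quad\text{on }\R^2,
\end{equation}
and
\begin{equation}\label{eq:split}
\int u_1^2|\nabla\bar\Psi|^2+\int u_1^2|\nabla(\Psi-\bar\Psi)|^2=k^2\alpha^2\eps=\pi(t_++t_-)^2\eps+o(s^3).
\end{equation}

\emph{Step 2: a bound between the discs.} The function $u_1+|u_2|$ is a bounded $\lambda_2$-subsolution. By Step 1 it is at most $C\ell$ on $\{|x|\le2s,\ \ell\le\pm y\le2\ell\}\subset\Sigma_\pm$. On the rectangle $\{|x|<2s,|y|<\ell\}$ we compare it with the supersolution
\[
C\big(\ell+e^{-s/\ell}\cosh(x/(2\ell))\big)\cos(y/\ell).
\]
This gives $|w|\le C\ell$ on $\{|x|\le s,|y|\le2\ell\}$.

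\emph{Step 3: the energy.} Let $\chi:=\chi_1(x/s)\chi_2(y/\ell)$, where $\chi_2\in C_c^\infty(-2,2)$, $0\le\chi_2\le1$ and $\chi_2=1$ on $[-1,1]$. Test the equation of $u_1$ with $\chi u_1\bar\Psi^2$. Since $\nabla\bar\Psi=0$ where $\chi_y\ne0$, we obtain
\[
\int\chi u_1^2|\nabla\bar\Psi|^2=\int\chi|\nabla w|^2-\frac12\int w^2\chi_{yy}-\int w^2\Big(\alpha^2\chi+\frac12\chi_{xx}\Big)-\int w\,u_1\bar\Psi_x\,\chi_x .
\]
By Step 2 and \eqref{eq:split}, the last two terms are $O(\ell^3/s)$ and $O(s\ell^{3/2})$, hence $o(s^3)$. With $e:=w-y$, the first two terms equal
\[
\int\chi|\nabla e|^2-\int e\,(y\chi)_{yy}-\frac12\int e^2\chi_{yy}.
\]
Only the strips $\{|x|\le s,\ \ell\le\pm y\le2\ell\}$ contribute to the last two integrals. There, \eqref{eq:close} and \eqref{eq:w} give $e=\pm b_0(x)+O(\ell^2)+e'$ with $\|e'\|_{L^2}\le Cs^{7/2}$. Hence $\int e^2|\chi_{yy}|\le C(s^5/\ell+s^7/\ell^2)$ and
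\[
-\int e\,(y\chi)_{yy}=2\int\chi_1(x/s)\,b_0\dd x+O(s\ell^2+s^4\ell^{-1/2}).
\]
All these errors are $o(s^3)$. Together with \eqref{eq:split}, this proves \eqref{eq:l2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
The lower bound follows from Proposition~\ref{prop:wall}. Under Assumption~\ref{ass:seq}, put $\theta:=\frac12(t_++t_-)^2\in[\frac12-o(1),1]$. Since $4t_+t_-\le(t_++t_-)^2$, \eqref{eq:l3} and \eqref{eq:l2} with $\chi_1\uparrow1$ give
\begin{equation}\label{eq:both}
\delta\le(1+o(1))\,\theta k_3s^7,\qquad k_2s^3\le(1+o(1))\,\theta\eps .
\end{equation}
The second inequality is trivial if $\eps>s^3$, because $k_2<\frac12$. Thus $\delta\le(1+o(1))\theta^{10/3}c_*\eps^{7/3}$. If the upper bound in the theorem failed, Lemma~\ref{lem:component} and scaling would produce a sequence that satisfies Assumption~\ref{ass:seq} and violates this inequality.
\end{proof}

\section{Nonexistence of nearly optimal stationary sets}\label{sec:stat}

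The following definition collects the optimality conditions which we derive in Section~\ref{sec:opt}. For a matrix $S$ we write $S^\circ:=2S-(\tr S)I$.

\begin{defn}\label{def:stat}
Let $M\ge1$. A quasi-open set $\Omega$ of finite measure with $\lambda_1=\alpha^2$ and $u_1>0$ q.e.\ in $\Omega$ is \emph{$M$-stationary} if there are numbers $c_1\in[1,M]$ and $c_2,\kappa\in[0,M\eps^{4/3}]$, and a finite vector $\mathbf w=(w_i)$ of eigenfunctions with eigenvalue $\lambda_3$, such that
\begin{gather}
c_1u_1^2+c_2u_2^2-|\mathbf w|^2\ge0,\label{eq:EL1}\\
\int S^\circ:DX=\int\big(\kappa\mathbf 1_\Omega-c_1\lambda_1u_1^2-c_2\lambda_2u_2^2+\lambda_3|\mathbf w|^2\big)\dv X\label{eq:EL2}
\end{gather}
for all $X\in C_c^\infty(\R^2;\R^2)$. Here $S:=c_1\nabla u_1\otimes\nabla u_1+c_2\nabla u_2\otimes\nabla u_2-\sum_i\nabla w_i\otimes\nabla w_i$.
\end{defn}

Our aim is to show that the next assumption is contradictory. Constants in this section may depend on $M$, but not on the length of $\mathbf w$.

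\begin{ass}\label{ass:stat}
Assumption~\ref{ass:seq} holds, $\delta\ge(c_*-o(1))\eps^{7/3}$, and all sets of the sequence are $M$-stationary.
\end{ass}

\subsection{Blow-up at the wall}

\begin{lem}\label{lem:blow}
Let Assumption~\ref{ass:stat} hold. There are points $z^*$ and numbers $a>0$, $h\to0$ such that
\[
u(z):=\frac{u_1(z^*+hz)}a,\qquad P(z):=\sqrt{c_2}\,\Phi(z^*+hz),\qquad T(z):=\frac{\mathbf w}{u_1}(z^*+hz)
\]
and $\nu:=\Delta u+h^2\alpha^2u$ have the following properties.
\begin{enumerate}
\item $u\to1$ in $L^2(B_{100})$ and $\nu(B_{90})\to0$. Every point of $[-1,1]\times\{0\}$ is a limit of zeros of $u$.
\item $\int_{B_{90}}u|\nabla P|\le Ch$ and $\int_{B_{90}}u|\partial_xP|=o(h)$.
\item $|T|^2\le c_1+P^2\le C$ on $B_{40}$.
\item The tensor $S_h:=c_1\nabla u\otimes\nabla u+\nabla(uP)\otimes\nabla(uP)-\sum_i\nabla(uT_i)\otimes\nabla(uT_i)$ satisfies $|\int S_h^\circ:DX|\le Ch^2\int|DX|$ for $X\in C_c^\infty(B_{40};\R^2)$.
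\end{enumerate}
\end{lem}
\begin{proof}
Both inequalities in \eqref{eq:both} must be asymptotic equalities, with $\theta\to1$. Hence $t_\pm^2\to\frac12$, $\gamma_\pm\to1$, $\eps=(k_2+o(1))s^3$, and $c_2,\kappa\le Cs^4$. The integrals in \eqref{eq:l3} are $o(s^7)$.

Let $Q:=\{|x|<s/2,\ |y|<s^2\}$ and $\sigma':=\sigma/\sqrt2$. Up to a null set, $Q$ is covered by $A_+$ and $A_-$, and $\tau_\pm u_\pm=\sigma'(b_0+|y|)+o(s^2)$ on $Q\cap A_\pm$. Using also \eqref{eq:l2} with $\chi_1\uparrow1$, we find positive numbers $\eta\to0$ with
\[
\int_Qs^{-4}\big(u_1-\sigma'(b_0+|y|)\big)^2+|\nabla(u_1\bar\Psi-y)|^2+u_1^2|\nabla(\Psi-\bar\Psi)|^2\le\eta s^3 .
\]
Put $h:=\eta^{1/4}s^2$. The set $Q$ contains at least $cs/h$ disjoint discs of radius $100h$ centred on $\{y=0\}$. Over one of them, centred at $z^*=(x^*,0)$, the above integral is at most $C\eta s^2h$. This quantity is both $o(h^4/s^4)$ and $o(h^2)$.

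Put $a:=\sigma'b_0(x^*)$, which is comparable to $s^2$. As $|b_0'|\le s$, we get
\[
\frac ah(u-1)\to\sigma'|y|\quad\text{in }L^2(B_{100}),\qquad\frac ha\to0 .
\]
Thus $(a/h)\nu$ converges to $2\sigma'$ times the length measure on $\{y=0\}$. This proves (i), since $\nu$-almost every point is a zero.

The Laplacians of $(a/h)(u-1)$ are locally bounded measures, so the convergence also holds in $W^{1,1}(B_{90})$. Now
\[
k\,u_1\nabla\Phi=\nabla(u_1\bar\Psi)-\bar\Psi\nabla u_1+u_1\nabla(\Psi-\bar\Psi),
\]
and $\bar\Psi$ is bounded. Hence $(u_1\nabla\Phi)(z^*+h\,\cdot)$ is bounded in $L^1(B_{90})$, and its first component tends to zero. Since $\sqrt{c_2}\le Ca$, this is (ii).

Lemma~\ref{lem:osc} (i) gives $u_1\le2a$ and $|\Phi|\le C/a$ on $B_{40h}(z^*)$. With \eqref{eq:EL1} we get (iii). It also follows that the bracket in \eqref{eq:EL2} is $O(a^2)$ on this disc, which is (iv) after rescaling.
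\end{proof}

From now on we apply Section~\ref{sec:quot} to the rescaled set, whose eigenvalues are $h^2\lambda_j$. We fix zeros of $u$ that converge to a point of $[-1,1]\times\{0\}$, and translate them to the origin.

Let $\Gamma:=\frac1{2\pi}\log|\cdot|$. For finite measures $\mu$ we have the elementary bound
\begin{equation}\label{eq:pot}
\fint_{B_r}|\nabla\Gamma*\mu|\le C\int\frac{\mathrm d|\mu|(z)}{\max(|z|,r)} .
\end{equation}
By Lemma~\ref{lem:blow} (i),
\begin{equation}\label{eq:Riesz}
u=\Gamma*(\nu|_{B_{80}})+\tilde u,\qquad\tilde u\to1\quad\text{in }C^1(\bar B_{64}).
\end{equation}
Hence $r\fint_{B_r}|\nabla u|\to0$ uniformly for $r\le64$. Uniformly for $r\le1$, the mean of $u$ over $\partial B_r$ equals $1-\mathfrak d(r)+o(1)$, where
\[
\mathfrak d(r):=\frac1{2\pi}\int_r^1\nu(B_t)\frac{\mathrm dt}t .
\]
Since the origin is a zero, $\mathfrak d(0+)=1+o(1)$. We can thus define $r_0>r_1>r_2$ by
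\[
\mathfrak d(r_0)=\tfrac1{40},\qquad\mathfrak d(r_1)=\tfrac14,\qquad\mathfrak d(r_2)=\tfrac12 .
\]
These radii do not exist for the wall of Example~\ref{eg:wall}; this is where sets differ from measures. As $\nu(B_1)\to0$, we have $r_0\to0$. As $\mathfrak d$ is a concave function of $\log(1/r)$, we have
\begin{equation}\label{eq:radii}
r_1\le r_0^{10}.
\end{equation}
By Poincar\'e's inequality, Lemma~\ref{lem:osc} applies for all $r\in[r_2,16]$, with a value of its parameter $a$ in $[\frac13,2]$. For the same reason,
\begin{equation}\label{eq:drop}
u(r_0\,\cdot)\to\tfrac{39}{40}\quad\text{in }L^1_{\rm loc}(\R^2).
\end{equation}

The next lemma says that gradients do not notice this drop of $u$.

\begin{lem}\label{lem:lip}
Let Assumption~\ref{ass:stat} hold. Let $Y$ be a quotient with $|Y|+|\LL Y|\le1$ on $B_4$, let $\inf_{B_{r_2}}Y\le\xi\le\sup_{B_{r_2}}Y$, and put $w:=u(Y-\xi)$. From some index on, independently of $Y$,
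\[
|Y-\xi|\le C\max(|z|,r_2)\quad\text{on }B_4,\qquad\int_{B_r}|\nabla w|^2\le Cr^2\quad\text{for }r_2\le r\le1 .
\]
Along a subsequence, $w\to w_\infty$ in $W^{1,1}(B_2)$, where $w_\infty\in C^1(B_2)$ and $w_\infty(0)=0$, and
\[
w(r_0z)/r_0\to\nabla w_\infty(0)\cdot z\quad\text{in }L^1_{\rm loc}(\R^2).
\]
\end{lem}
\begin{proof}
Put $L:=\sup_{r_2\le r\le4}r^{-1}\osc_{B_r}Y<\infty$, so that $|Y-\xi|\le L\max(|z|,r_2)$ on $B_4$. By Lemma~\ref{lem:measure}, $\mu:=\nu_{Y-\xi}|_{B_4}$ satisfies $|\mu|\le2\nu$ and $|\mu|\le L\max(|z|,r_2)\nu$. The function $\tilde w:=w-\Gamma*\mu$ is bounded in $L^1(B_4)$ and has a bounded Laplacian there, so it is bounded in $C^{1,1/2}(B_3)$. By \eqref{eq:pot},
\begin{equation}\label{eq:grad}
\fint_{B_r}|\nabla w-\nabla\tilde w|\le CL\,\nu(B_4)=o(1)L\qquad\text{for }r_2\le r\le2 .
\end{equation}
Since $u\nabla Y=\nabla w-(Y-\xi)\nabla u$, we get $\fint_{B_r}u|\nabla Y|\le C+o(1)L$ for these $r$. Lemma~\ref{lem:osc} (ii) gives $L\le C+o(1)L$, so $L\le C$. The bound on $\nabla w$ is Caccioppoli's inequality. The limits follow from \eqref{eq:grad}, the compactness of $\tilde w$ in $C^1(\bar B_2)$, and $|w|\le C\max(|z|,r_2)$.
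\end{proof}

\subsection{A complementarity condition at the zeros}

Let $(\bar P,\bar T)$ be an element of the essential range of $(P,T)$ on $B_{r_2}$. We define the quotients
\[
\Xi:=\frac{P-\bar P}h,\qquad\Theta:=\frac{T-\bar T}h,\qquad
Z:=\frac{c_1+2\bar PP-\bar P^2-2\bar T\cdot T+|\bar T|^2}{h^2}.
\]
They satisfy
\begin{equation}\label{eq:pos}
Z+\Xi^2-|\Theta|^2=h^{-2}(c_1+P^2-|T|^2)\ge0
\end{equation}
and
\begin{equation}\label{eq:LZ}
\LL Z=2(\lambda_3-\lambda_1)\bar T\cdot T-2(\lambda_2-\lambda_1)\bar PP .
\end{equation}
On $B_{32}$ we have $|\LL Z|\le C$ and $|\LL\Xi|+|\LL\Theta|\le Ch$. The value of \eqref{eq:pos} at $(\bar P,\bar T)$ is
\[
\zeta:=h^{-2}(c_1+\bar P^2-|\bar T|^2)\ge0 .
\]
It lies in the essential range of $Z$ on $B_{r_2}$. We show that \eqref{eq:pos} is almost an equality at the zero.

\begin{prop}\label{prop:compl}
Let Assumption~\ref{ass:stat} hold. From some index on, $\zeta\le r_0^5$. Moreover, $|Z|+|\Xi|+|\Theta|\le C$ on $B_8$, and on $B_4$
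\begin{equation}\label{eq:growth}
|\Xi|+|\Theta|\le C\max(|z|,r_2),\qquad|Z|\le C\max(|z|,r_0^2)^2 .
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:blow} (ii) and Lemma~\ref{lem:osc} (ii), $|\Xi|\le C$ on $B_{16}$. Thus $Z\ge-C$ there. Lemma~\ref{lem:osc} (iii) and \eqref{eq:pos} give $|Z|+|\Theta|^2\le C(1+\zeta)$ on $B_8$. Apply Lemma~\ref{lem:lip} to multiples of $\Xi$, $Z$ and $\Theta\cdot e$, for every unit vector $e$. We get, on $B_4$,
\[
|\Xi|+\frac{|Z-\zeta|}{1+\zeta}+\frac{|\Theta|}{\sqrt{1+\zeta}}\le C\max(|z|,r_2).
\]

Multiplied by $u^2$, the equality in \eqref{eq:pos} is an identity between quadratic forms in $(u,uP,uT)$. Applied to the gradients, it yields
\[
h^{-2}S_h=\operatorname{sym}\big(\nabla u\otimes\nabla(uZ)\big)+\nabla(u\Xi)\otimes\nabla(u\Xi)-\sum_i\nabla(u\Theta_i)\otimes\nabla(u\Theta_i).
\]
Write this as $\zeta\,\nabla u\otimes\nabla u+S'$. Caccioppoli's inequality for $u$, $u(Z-\zeta)$, $u\Xi$ and the vector $u\Theta$ gives
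\begin{equation}\label{eq:Sprime}
\int_{B_t}|S'|\le C(1+\zeta)\,t\qquad\text{for }r_2\le t\le1 .
\end{equation}

There is $r\in[r_2,r_1]$ with $\nu(B_r)\ge r^{1/8}$, since otherwise $\frac14=\mathfrak d(r_2)-\mathfrak d(r_1)\le Cr_1^{1/8}$. Take a cut-off $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put
\[
X(z):=\eta(z)\,\nabla\sqrt{r^2+|z|^2}.
\]
Then $|X|\le C$ and $|DX|\le C/\max(|z|,r)$. Furthermore, $\operatorname{sym}DX\ge-CI$ everywhere and $\operatorname{sym}DX\ge(c/r)I$ on $B_{2r}$.

For smooth $v$ we have $-\int(\nabla v\otimes\nabla v)^\circ:DX=2\int\Delta v\,X\cdot\nabla v$. We apply this to a mollification of $u$. Let $\nu'$ be the corresponding mollification of $\nu|_{B_{80}}$. By \eqref{eq:Riesz} and symmetrisation, the right-hand side is
\[
\frac1{2\pi}\iint\frac{(X(z)-X(z'))\cdot(z-z')}{|z-z'|^2}\dd\nu'(z)\dd\nu'(z')+O(1).
\]
Removing the mollification, we find
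\[
-\int(\nabla u\otimes\nabla u)^\circ:DX\ge\frac{c\,\nu(B_r)^2}r-C\ge cr^{-3/4}-C .
\]
On the other hand, $\int|S'||DX|\le C(1+\zeta)\log(1/r)$, by \eqref{eq:Sprime} on dyadic annuli. Lemma~\ref{lem:blow} (iv) now gives
\[
\zeta\,(cr^{-3/4}-C)\le C(1+\zeta)\log(1/r).
\]
Hence eventually $\zeta\le r^{1/2}\le r_0^5$, by \eqref{eq:radii}.

Only the last bound in \eqref{eq:growth} remains. For $r_0^2\le t\le4$ we have $Z\ge-\Xi^2\ge-Ct^2$ on $B_{2t}$, and $\inf_{B_t}Z\le\zeta\le t^2$. Lemma~\ref{lem:osc} (iii), applied to $Z+Ct^2$, gives $|Z|\le Ct^2$ on $B_t$.
\end{proof}

\subsection{A second-order obstruction}

We can now prove the general result behind Theorems~\ref{thm:ratio} and~\ref{thm:area}.

\begin{theorem}\label{thm:main}
For every $M\ge1$ there is $\eta_M>0$ such that no $M$-stationary set satisfies
\[
0<\eps<\eta_M\qquad\text{and}\qquad\delta\ge(c_*-\eta_M)\,\eps^{7/3}.
\]
\end{theorem}
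\begin{proof}
Otherwise there is a sequence satisfying Assumption~\ref{ass:stat}. Fix $\tau\in(0,1)$. The constants below do not depend on $\tau$. By Lemma~\ref{lem:blow} (i), after a translation by $o(1)$, the origin is a zero and there are further zeros $z'\to(\tau,0)$. We define $Z,\Xi,\Theta$ with respect to the origin.

\emph{Step 1: the second zero.} Let $(\bar P',\bar T')$ be chosen at $z'$ in the same way as $(\bar P,\bar T)$ at the origin. Let $Z',\Xi',\Theta'$ be the values of the affine expressions $Z,\Xi,\Theta$ at $(P,T)=(\bar P',\bar T')$. Proposition~\ref{prop:compl} at $z'$ and \eqref{eq:pos} give
\begin{equation}\label{eq:second}
Z'+\Xi'^2-|\Theta'|^2\to0 .
\end{equation}
Choose a unit vector $e$ with $\Theta'\cdot e=|\Theta'|$, and put $\theta:=\Theta\cdot e$.

Let $f_0$ be the value of \eqref{eq:LZ} at $(\bar P,\bar T)$. Since $|\bar T|^2=c_1+\bar P^2-h^2\zeta$ and $c_1\ge1$, we may assume that $f_0\to f\in[2\Lambda,C]$. By \eqref{eq:growth} and Lemma~\ref{lem:measure}, $v:=uZ$ satisfies, on $B_4$,
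\begin{equation}\label{eq:v}
\Delta v=f_0u+\nu_Z+O\big(h\max(|z|,r_0)\big),\qquad|\nu_Z|\le C\max(|z|,r_0)^2\,\nu .
\end{equation}
By Lemma~\ref{lem:lip}, $v$, $u\Xi$ and $u\theta$ converge in $W^{1,1}(B_2)$ to functions $Z_\infty$, $\Xi_\infty$ and $\theta_\infty$ that vanish at the origin and are bounded by $C$. The last two are harmonic, while $\Delta Z_\infty=f$ and $|Z_\infty|\le C|z|^2$. Hence there are numbers $\mathfrak p,\mathfrak p',\mathfrak q$ such that, on $B_1$,
\[
Z_\infty=\tfrac f4|z|^2+\mathfrak p\,(x^2-y^2)+\mathfrak p'xy+O(|z|^3),\qquad\theta_\infty(x,0)=\mathfrak qx+O(x^2).
\]
By Lemma~\ref{lem:blow} (ii), $\partial_x\Xi_\infty=0$, so $\Xi_\infty(x,0)=0$.

Lemma~\ref{lem:lip} at $z'$ shows that $Z'$, $\Xi'$ and $|\Theta'|$ converge to the values of $Z_\infty$, $\Xi_\infty$ and $\theta_\infty$ at $(\tau,0)$. Thus \eqref{eq:second} gives $Z_\infty(\tau,0)=\theta_\infty(\tau,0)^2$, and therefore
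\begin{equation}\label{eq:upper}
\tfrac f4+\mathfrak p\le\mathfrak q^2+C\tau .
\end{equation}

\emph{Step 2: the coefficient $\mathfrak p$ persists down to the scale $r_0$.} In polar coordinates, put $\hat F(r):=\frac1\pi\int_0^{2\pi}F(r,\varphi)\cos2\varphi\dd\varphi$. If $\Delta F$ is a measure, Green's formula gives, for $r<1$,
\begin{equation}\label{eq:mode}
\hat F(r)=r^2\hat F(1)-\frac1{4\pi}\int_{B_1}\Big(\frac{\min(r,|z|)^2}{\max(r,|z|)^2}-r^2|z|^2\Big)\cos2\varphi\dd(\Delta F).
\end{equation}
The bracket is nonnegative and bounded by its first term. Taking $F=u$ and integrating, we get
\[
\int_0^1|\hat u(r)|\frac{\mathrm dr}r\le C\big(|\hat u(1)|+|\Delta u|(B_1)\big)\to0 .
\]
Taking $F=v$ and $r=r_0$ in \eqref{eq:mode}, and using \eqref{eq:v}, we get
\[
|r_0^{-2}\hat v(r_0)-\hat v(1)|\le C\int_0^1|\hat u(r)|\frac{\mathrm dr}r+C\nu(B_1)+Ch\to0 .
\]
Since $\hat v(1)\to\hat Z_\infty(1)=\mathfrak p$, we conclude that $r_0^{-2}\hat v(r_0)\to\mathfrak p$.

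\emph{Step 3: the inequality at the scale $r_0$.} Put $t:=\frac{39}{40}$. By \eqref{eq:drop}, \eqref{eq:growth} and \eqref{eq:v}, the functions $r_0^{-2}v(r_0\,\cdot)$ converge in $W^{1,1}_{\rm loc}(\R^2)$ to some $v_*$ with $\Delta v_*=tf$ and $|v_*|\le C|z|^2$. So $v_*$ is a quadratic form, and by Step 2, $v_*(1,0)=tf/4+\mathfrak p$.

By \eqref{eq:pos}, $uv\ge(u\theta)^2-(u\Xi)^2$. We rescale this by $r_0$ and pass to the limit with Lemma~\ref{lem:lip}, to find
\[
t\,v_*(z)\ge(\nabla\theta_\infty(0)\cdot z)^2-(\nabla\Xi_\infty(0)\cdot z)^2 .
\]
At $z=(1,0)$ this gives $tf/4+\mathfrak p\ge\mathfrak q^2/t\ge\mathfrak q^2$. Together with \eqref{eq:upper}, we obtain
\[
\frac\Lambda{80}\le\frac{(1-t)f}4\le C\tau .
\]
This is false for small $\tau$.
\end{proof}

\section{Optimisation of functions of three eigenvalues}\label{sec:opt}

It remains to check that maximisers are stationary. As in the theory of relaxed Dirichlet problems \cite{BDM91}, we may perturb a set by a potential as well as by a deformation.

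\begin{lem}\label{lem:EL}
Let Assumption~\ref{ass:A} hold, let $p\ge0$, and let $\Omega$ maximise $\delta-f(\eps)-p\lambda_1|\Omega|$ over $\A$. Suppose that $\lambda_1<\lambda_2<\lambda_3$ and that the real function $f$ is differentiable at $\eps(\Omega)$. Then \eqref{eq:EL1} and \eqref{eq:EL2} hold for some $\mathbf w$, with
\[
c_2=f'(\eps),\qquad c_1=\frac{\lambda_3-c_2\lambda_2}{\lambda_1}+p\lambda_1|\Omega|,\qquad\kappa=p\lambda_1^2 .
\]
\end{lem}
\begin{proof}
Let $X\in C_c^\infty(\R^2;\R^2)$ and $0\le V\in C_c^\infty(\R^2)$. For small $t\ge0$, consider $-\Delta+tV$ on $(\mathrm{Id}+tX)(\Omega)$. For an eigenfunction $w$ of $\Omega$ with eigenvalue $\lambda$, put
\[
\mathcal D(w):=\int(|\nabla w|^2-\lambda w^2)\dv X-2\nabla w\cdot DX\nabla w+Vw^2 .
\]
Pull the forms back to $\Omega$ and apply analytic perturbation theory \cite[Chapter VII]{Kato}. The right derivatives of the first two eigenvalues at $t=0$ are $\mathcal D(u_1)$ and $\mathcal D(u_2)$. That of the third is the minimum of $\mathcal D$ over the unit sphere of the eigenspace of $\lambda_3$.

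By Lemma~\ref{lem:approx}, the perturbed eigenvalues are limits of eigenvalues of admissible subsets of $(\mathrm{Id}+tX)(\Omega)$. Maximality and the differentiability of $f$ therefore give
\[
\min_w\mathcal D(w)\le c_1\mathcal D(u_1)+c_2\mathcal D(u_2)+\kappa\int_\Omega\dv X .
\]
The left-hand side is also the minimum of $\tr(\mathcal DB)$ over the compact convex set of positive semidefinite operators $B$ of trace one on the eigenspace. All terms are linear in $(X,V)$, which ranges over a convex cone. By the minimax theorem, a single $B=\sum_iw_i\otimes w_i$ satisfies the inequality for all $(X,V)$. Taking $X=0$ gives \eqref{eq:EL1}. Taking $V=0$ and $\pm X$ gives \eqref{eq:EL2}.
\end{proof}

If a maximiser has $\delta>0$, then by Lemma~\ref{lem:component} and scaling we may assume that $\lambda_1=\alpha^2$ and $u_1>0$ q.e.\ in $\Omega$. That lemma also gives $\eps>0$, and $\lambda_2\le K\lambda_1<\lambda_3$. So Lemma~\ref{lem:EL} applies, and only the size of the multipliers has to be checked.

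\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
The function $\YY$ is bounded and nondecreasing. Fix $M\ge3$, and call $\bar\eps$ regular if $\YY'(\bar\eps)$ exists and is at most $M\bar\eps^{4/3}$. Suppose that $\bar\eps$ is regular and that $\Omega$ attains $\YY(\bar\eps)$. If $\bar\eps$ is small in terms of $M$, Theorem~\ref{thm:asymp} gives $\delta(\Omega)>0$ and $\delta(\Omega)\ge(c_*-\eta_M)\eps(\Omega)^{7/3}$.

If $\eps(\Omega)=\bar\eps$, we apply Lemma~\ref{lem:EL} with $p=0$ and $f=\YY$. If $\eps(\Omega)<\bar\eps$, we apply it with $p=0$ and $f=\YY(\max(\cdot,\bar\eps))$, so that $c_2=0$. In both cases $c_1$ is close to $K$ and $\Omega$ is $M$-stationary, in contradiction to Theorem~\ref{thm:main}. So the supremum is not attained at small regular values.

For small $r$ we have $\int_0^r\YY'\le\YY(r)-K\le2c_*r^{7/3}$. Hence, for every $\eta\in(0,1)$, the values in $(0,r)$ that are not regular have measure at most
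\[
\eta r+\frac{2c_*r}{M\eta^{4/3}} .
\]
We may take $\eta$ arbitrarily small and then $M$ arbitrarily large, which proves the first claim. If the supremum is not attained, a maximising sequence yields a point in the closure of $\mathcal R$ that does not belong to $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Suppose that maximisers exist along a sequence $N\to\infty$. The number $m_N:=\max_{t\ge0}(c_*t^{7/3}-Nt^3)$ is a positive multiple of $N^{-7/2}$. By Proposition~\ref{prop:wall} and $p\le N^{-4}$, the maximisers satisfy
\[
\delta\ge(1-o(1))\,m_N+N\eps^3+p\lambda_1|\Omega| .
\]
In particular $\delta>0$ and $N\eps^3\le\delta\le K\eps$, so $\eps\to0$. The definition of $m_N$ gives $\delta\ge(c_*-o(1))\eps^{7/3}$.

By Theorem~\ref{thm:asymp}, eventually $\delta\le2c_*\eps^{7/3}$. It follows that
\[
c_2=3N\eps^2\le6c_*\eps^{4/3},\qquad p\le N^{-2}\le C\eps^{4/3},\qquad p\lambda_1|\Omega|\to0 .
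\]
By Lemma~\ref{lem:EL}, the maximisers are $M$-stationary for a fixed $M$. This contradicts Theorem~\ref{thm:main}.

Finally, fix a large $N$, let $p=N^{-4}$ and $k\ge3$, and consider on $\mathcal E_k$ the function
\[
F(\lambda):=\frac{\lambda_3}{\lambda_1}-N\Big(\frac{\lambda_2}{\lambda_1}-1\Big)^3-p\lambda_1 .
\]
By scaling, its supremum equals that of \eqref{eq:FN}, and a set attaining it would maximise \eqref{eq:FN}. Along a maximising sequence, $\lambda_1$ is bounded above because $p>0$, and bounded away from zero by the Faber--Krahn inequality. The ratio $\lambda_k/\lambda_1$ is universally bounded, see, e.g., \cite{MP}. So the sequence has a limit point at which $F$ is continuous, and this point cannot lie in $\mathcal E_k$.
\end{proof}

Together with \cite{BBF}, this shows that the attainable set of the first $k$ Dirichlet eigenvalues of planar quasi-open sets is closed if and only if $k\le2$.

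\end{document}
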